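\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\dias}{dias}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cM}{\mathcal M}

\begin{document}

\begin{center}
{\LARGE
Sharp curvature bounds for spheres\\[2pt] of small diameter with long sweep-outs\\
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.1in

\begin{abstract}
We show that the largest diastole of a Riemannian 2-sphere with diameter at most $1$ and curvature $-b^2\le K\le a^2$ is $b\,(1-4\pi^2/a^2)_+/(4\ln(1+\sqrt3))$, up to an error logarithmic in this quantity. In particular, spheres of diameter at most $1$ with $K\le\kappa$ can require arbitrarily long sweep-outs if and only if $\kappa>4\pi^2$.
\end{abstract}

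\section{Introduction}

A sweep-out of a Riemannian 2-sphere is a family of closed curves that starts at a point, ends at a point, and covers the sphere with non-zero degree. By the minimax method, a sweep-out by short curves produces a short closed geodesic. It is therefore natural to ask which geometric bounds guarantee such a sweep-out.

A bound on the diameter does not. This was proved by Y.~Liokumovich [L1], who used the discs of S.~Frankel and M.~Katz [FK], and it was extended to families of 1-cycles in [L2]. Y.~Liokumovich, A.~Nabutovsky and R.~Rotman [LNR] showed that bounds on the diameter and the area together do suffice.

In this paper we determine how much curvature of each sign the theorem of [L1] requires. Let the diameter be at most $1$. If $K\le4\pi^2$, there is always a sweep-out by loops of universally bounded length, however negative the curvature may be. Under any larger upper bound the theorem of [L1] remains true. The length that can be forced then grows like the square root of $|\min K|$, and we find the exact coefficient.

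\section{Main result}

Let $M=(S^2,g)$ be smooth, and let $\gamma_t$, $0\le t\le1$, be a continuous family of loops in $M$ with $\gamma_0$ and $\gamma_1$ constant. It defines a map $S^2\to M$, and it is a \emph{sweep-out} if the degree of this map is not zero. The \emph{diastole} $\dias(M)$ is the infimum of $\sup_t\operatorname{length}(\gamma_t)$ over sweep-outs of degree $\pm1$ (see [BS], [L1]).

For $\pi\le a\le\infty$ and $b\ge0$, let $\cM(a,b)$ be the class of spheres with diameter at most $1$ and $-b^2\le K\le a^2$. Put
$$L=\frac b4\,\max\Big\{0,\ 1-\frac{4\pi^2}{a^2}\Big\},\qquad \beta=1+\sqrt3 .$$

\begin{theorem}
There is a universal constant $C$ such that the following holds for all $a$ and $b$.

\emph{(a)} Every $M\in\cM(a,b)$ satisfies $\displaystyle\dias(M)\le \frac L{\ln\beta}+C$.

\emph{(b)} Some $M\in\cM(a,b)$ satisfies $\displaystyle\dias(M)\ge \frac L{\ln\beta}-C\ln(2+L)$.

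\emph{(c)} For some $M\in\cM(a,b)$, every sweep-out, of any non-zero degree, contains a loop of length at least $\displaystyle\frac L{\ln3}-C\ln(2+L)$.
\end{theorem}

Every sphere has some lower curvature bound, so (a) and (c) give the following.

\begin{corollary}
Let $\kappa>4\pi^2$. For every $\ell$ there is a 2-sphere with diameter at most $1$ and $K\le\kappa$ on which every sweep-out contains a loop longer than $\ell$. On the other hand, every 2-sphere with diameter at most $1$ and $K\le4\pi^2$ has diastole at most $C$.
\end{corollary}

The closest earlier result is the estimate $\dias(M)\le200\,d\max\{1,\ln(\sqrt A/d)\}$ of [LNR], where $d$ is the diameter and $A$ the area. It is optimal up to a constant factor. Its asymptotic form in [LNR], combined with Bishop's inequality, bounds the diastole on $\cM(\infty,b)$ by about $15b$. By Theorem 1 the supremum is asymptotic to $0.2487\ldots b$. We do not decide whether the logarithmic error in (b) is needed. For degrees other than $\pm1$ we prove only the constant in (c), which is about $9\%$ smaller.

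Our examples are discs glued along trees, as in [FK], [L1], [L2] and [LNR]. The proof of (c) uses the local degree from [L1]. The comparison of three branches at a vertex goes back to T.~Parsons [Pa]. The fact that planarity makes a tree harder to sweep is familiar from graph drawing [Su]. Besides classical facts, we use three published results.

\begin{itemize}
\item[(I)] [CEV] There is $N_0$ such that, for every integer $R$, every planar graph of diameter at most $2R$ is covered by $N_0$ balls of radius $R$.
\item[(II)] [CCMOR, Theorem 1.3] If $\dias(M)<\ell$, there is a diffeomorphism from the round sphere to $M$ taking every parallel to a curve of length less than $\ell$.
\item[(III)] The gradient exponential map of Perelman and Petrunin ([Pe, Section 3], [AKP]). Let $K\ge-b^2$ and $o\in M$, and let $(r,\theta)$ be polar coordinates on the plane $H$ of curvature $-b^2$. There is a 1-Lipschitz map $E:H\to M$ with $E(r,\theta)=\exp_o(r\theta)$ as long as this geodesic is minimizing. If two minimizing geodesics with directions $\theta,\theta'$ meet at time $r_0$, then $E(r,\theta)=E(r,\theta')$ for all $r\ge r_0$. (The last property is the uniqueness of radial curves.)
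\end{itemize}

All constants in the notation $O(\cdot)$ are universal.

\subsection{Spheres built from trees}

In proving (b) and (c) we may assume that $L$, and hence $b$, is large; otherwise the round sphere will do. We may also assume $a\le b/\ln(4b)$, since lowering $a$ to this value changes $L$ by $O(1)$. Put $\tau=\frac12-\frac\pi a$. Then
$$L=b\tau(1-\tau),\qquad L\le b\tau\le 2L .$$
An edge $e$ of a tree \emph{separates} two points if they lie in different components of the complement of the open edge $e$.

\begin{observation}
Let $T$ be a finite tree with vertex degrees at most $4$. Suppose its edges carry numbers $\alpha_e\ge1000e^{-b\tau}$ with $\sum\alpha_e\le1$. Then $T$ embeds in some $M\in\cM(a,b)$ so that any two points separated by $e$ are at distance at least
$$p(\alpha_e)=\max\Big\{0,\ 1-\frac2b\ln\frac{1000\,b}{\alpha_e}\Big\}.$$
\end{observation}

\begin{proof}
For $\mu>1$ consider the $C^1$ function
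$$f_\mu(r)=\begin{cases}b^{-1}\sinh br,& r\le r_1,\\ \mu a^{-1}\sin a(r-r_0),& r\ge r_1,\end{cases}$$
where $\cosh^2br_1+(a/b)^2\sinh^2br_1=\mu^2$ and $a(r_1-r_0)=\arctan((a/b)\tanh br_1)$. We have $0<r_1-r_0<1/b$ and $e^{br_1}\le2\mu$, and $r_0$ takes every positive value as $\mu$ varies. The metric $dr^2+f_\mu^2d\theta^2$ has curvature $-b^2$ for $r<r_1$ and $a^2$ for $r>r_1$.

Put $\rho=\frac12-\frac5b$. We use two kinds of sectors $0\le r\le\rho$ in such metrics.

A \emph{fan} has $r_0=\rho-\pi/(2a)$. Its profile $f_\mu$ is increasing and its outer arc is a geodesic. For $r_e=b^{-1}\ln(4b/\alpha_e)$ we have $r_e\le\tau-5/b+1/a\le r_0$, so
\begin{equation}\label{wide}
\alpha_ef_\mu(r)\ge1\qquad\text{for } r_e\le r\le\rho .
\end{equation}

A \emph{lune} has $r_0=\rho-\pi/a=\tau-5/b$ and opening angle $\pi/\mu\le2\pi e^{5-b\tau}\le1000e^{-b\tau}$. It closes up at $r=\rho$ in a corner of angle $\pi$.

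Draw $T$ in the plane and walk around it. Take a fan of angle $\alpha_e$ each time the walk runs along an edge $e$, and a lune each time it turns around a leaf. The angles add up to at most $4$. Widen the fans, the two fans of each edge equally, until the sum is $2\pi$. Glue consecutive sectors along their radial sides, with common centre $o$, and glue the two outer arcs belonging to each edge. The result is a sphere containing $T$. By (\ref{wide}), every edge has length at least $1$.

Consider a path between two points separated by $e$. If it reaches the set $r\le r_e$, its length is at least $2(\rho-r_e)$. Otherwise it crosses the union of the two fans of $e$ from side to side, and its length is at least $1$ by (\ref{wide}). In both cases the length is at least $1-\frac2b\ln(600b/\alpha_e)$.

The total angle is $2\pi$ at $o$, at the leaves, and at the vertices of degree $2$. Near a vertex of degree $m\in\{3,4\}$ the surface is a cone of curvature $a^2$ and angle $m\pi$. Take $\mu=m/2$, and replace the disc of radius $r_1-r_0<1/b$ about this vertex by the hyperbolic disc of radius $r_1<2/b$. Matching circles of equal length gives a 1-Lipschitz homeomorphism from the new disc to the old one, so distances do not decrease. Every point is now within $\rho+4/b<1/2$ of $o$.

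This surface has no cone points, and the geodesic curvatures match along all seams. Its curvature measure is therefore $K\,dA$ with $K\in\{-b^2,a^2\}$. In isothermal coordinates [R] its metric is $e^{2\varphi}g_0$, where $g_0$ is the unit round metric, $\varphi$ is continuous, and $1-\Delta\varphi=Ke^{2\varphi}$. Let $P_s$ be the heat semigroup of $g_0$. The smooth metric $e^{2P_s\varphi}g_0$ has curvature $e^{-2P_s\varphi}P_s(Ke^{2\varphi})$. As $s\to0$, this lies in $[-b^2-o(1),\,a^2+o(1)]$, and distances change by a factor $1+o(1)$. Rescaling by $1+o(1)$ gives the required sphere.
\end{proof}

We use Observation 1 with the following numbers. For $q\in\{3,\beta\}$, let $k$ be the largest integer with $q^{-k}/(6k)\ge1000e^{-b\tau}$, and put $p_i=p(q^{-i}/(6k))$. Then $1\ge p_0\ge p_1\ge\dots$ and $p_0\ge1/2$. Moreover $k\le b\tau$ and $k\ln q=b\tau-O(\ln L)$. Since $\tau\ln b=\tau\ln(b\tau)+\tau\ln(1/\tau)=O(\ln L)$, we get
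\begin{equation}\label{sum}
\sum_{i=0}^{k-1}p_i\ \ge\ k-\frac{k^2\ln q}b-O(\tau\ln b)\ \ge\ \frac L{\ln q}-O(\ln L).
\end{equation}
Omitting a bounded number of terms does not affect this estimate.

\subsection{Long sweep-outs}

\begin{proof}[Proof of (c)]
Take $q=3$. Let $T$ be the complete ternary tree of height $k$, and give the edges of depth $i=1,\dots,k$ the number $3^{-i}/(6k)$. Let $\gamma_t$ be a sweep-out of the sphere given by Observation 1.

For $v\notin\gamma_t$, let $d_v(t)$ be the degree at $v$ of the disc traced by the loops $\gamma_s$, $s\le t$. It is locally constant in $(v,t)$, zero for $t=0$, and non-zero for $t=1$. At time $t$, colour a leaf $v\notin\gamma_t$ white if $d_v(t)=0$ and black otherwise. Leaves on $\gamma_t$ have no colour. Any other vertex receives a colour if at least two of its children have that colour.

The times at which the root is white, and those at which it is black, form disjoint open sets containing $0$ and $1$ respectively. So at some time $t$ the root has no colour.

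An uncoloured vertex that is not a leaf has an uncoloured child. Of the other two children, either one is uncoloured, or they have different colours. In the first case $\gamma_t$ passes through a leaf below one of them. In the second case it meets the path joining a white leaf below one to a black leaf below the other.

Descending through uncoloured vertices, we find points $x_1,\dots,x_{k+1}$ of $\gamma_t$ such that an edge of depth $i$ separates $x_i$ from all later points. For $i\le k$, the point $x_i$ is then at distance at least $p_i$ from each of the others. Hence $\gamma_t$ has length at least $p_1+\dots+p_k$, and (\ref{sum}) applies.
\end{proof}

For (b) take $q=\beta$, so that $\beta^2=2\beta+2$. Let $B_0$ and $B_1$ be single vertices. For $j\ge2$, the tree $B_j$ has a root $x$ joined to two vertices $u$ and $v$. The vertex $u$ is joined to the roots of two copies $U,U'$ of $B_{j-2}$, and $v$ is joined to the roots of two copies $V,V'$ of $B_{j-1}$. Call these six edges the \emph{top edges}.

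Let $T=B_k$. For $j\ge2$ the recursion produces at most $\beta^{k-j}$ copies of $B_j$ in $T$. Give their top edges the number $\beta^{j-k}/(6k)$, and let $M$ be the sphere from Observation 1.

We first study an arbitrary embedding of $T$ in a plane with horizontal coordinate $t$.

\begin{observation}
Let $A$ and $W$ be disjoint finite trees in the plane with $t(A)\subset t(W)$. A vertical line that meets $A$ also meets $W$ above the highest or below the lowest of its points in $A$.
\end{observation}

\begin{proof}
Join these two points of $A$ within $A$, and attach to them the vertical rays going up and down. The resulting curve separates the far left of the plane from the far right. These are connected by $W$ together with horizontal rays from a leftmost and a rightmost point of $W$. So $W$ meets the curve, and it can do so only on the vertical rays.
\end{proof}

A \emph{chain} is a sequence of points of $T$ lying in this order on one vertical line. Its \emph{length} is the sum of the distances in $M$ between consecutive points. Put $s_0=s_1=0$ and $s_j=p_{k-j}+\dots+p_{k-2}$. For $j\ge2$ we have
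$$s_j=s_{j-1}+p_{k-j}\le s_{j-2}+2p_{k-j}.$$
Fix a leftmost point $z_0$ of $T$.

\begin{observation}
If a copy $B$ of $B_j$ does not contain $z_0$, there is a chain of length at least $s_j$ with both ends in $B$.
\end{observation}

\begin{proof}
We use induction; let $j\ge2$. Two of the three branches of $B$ at $v$ have a union $W$ with $t(W)=t(B)$.

Suppose the remaining branch is that of $V$ or $V'$, say of $V$. By Observation 2, the chain of $V$ can be extended at one end by a point of $W$. A top edge separates this point from $V$, so the length grows by at least $p_{k-j}$.

Now suppose that $W$ consists of the branches of $V$ and $V'$. Name $U$ and $U'$ so that, along the path from $U$ through $u$ and $x$ to $v$, the edge to $U'$ and the edge leaving $B$ at $x$ lie on opposite sides. This is possible because exchanging $U$ and $U'$ changes the side of the first edge only. On the line carrying the chain of $U$, Observation 2 gives a segment $\sigma$ running outwards from the highest or lowest point of $U$ to a point of $W$. Let $U^+$ be $U$ together with the open edge joining it to $u$. Let $W^+$ be $W$ together with the open edge $xv$.

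Suppose $\sigma$ contains a point $z$ of $T\setminus(U^+\cup W^+)$. Top edges separate $z$ from both $U$ and $W$. Adding $z$ and the endpoint of $\sigma$ to the chain of $U$ increases its length by at least $2p_{k-j}$.

Otherwise a subsegment of $\sigma$ joins $U^+$ to $W^+$ and has interior disjoint from $T$. Together with the path in $B$ between its ends, it forms a Jordan curve $J$ through $u$ and $x$. The connected sets $U'$ and $T\setminus B$ lie on opposite sides of $J$. The second contains $z_0$, so $U'$ is inside $J$. Follow the line carrying the chain of $U'$ outwards from both ends of that chain, until it first meets $J$. The two points found lie on $J\cap B$, and a top edge separates them from $U'$. Adding them increases the length by at least $2p_{k-j}$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\dias(M)<\ell$, and take the parallels given by (II). After a small perturbation the poles are not on $T$. Remove the poles and lift $T$ to the universal cover of the remaining cylinder. This is a plane whose vertical lines cover the parallels.

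Two of the three branches at the vertex $v$ of $T=B_k$ have a union $W$ that contains $z_0$ and a rightmost point of $T$. The third contains a copy $B$ of $B_{k-1}$ or $B_{k-2}$, at distance at least $p_0\ge1/2$ from $W$ in $M$. Observation 3 gives a chain of length at least $s_{k-2}$ with ends in $B$. We may take all its points in $B$ or on the path from $B$ to $z_0$. Indeed, the proof of Observation 3 applies unchanged to the subtree $T'$ formed by $B$ and this path.

The chain projects to a parallel $\gamma$, possibly winding around it more than once, so we must compare their lengths. The set $W$ cuts $\gamma$ into open arcs. Let $T''$ be the component of $T'\setminus W$ containing $B$. A loop formed by a path in $T''$ and a piece of one of these arcs misses $W$. It also misses the meridian segments joining the extreme points of $W$ to the poles. So it is contractible in the cylinder. Consequently, the points of $T''$ over any one arc lie on a single lift of that arc.

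Take an arc over which the chain has a point in $B$. Call the part of the chain between the first and last such points a \emph{block}. A block lies on one lift of its arc, and the arc is longer than the block by at least $2p_0$.

Between two consecutive blocks the chain has only points outside $B$. There is at most one such point there, because in Observation 3 a point outside $B$ is always inserted between two points of $B$. So there are at most two steps between consecutive blocks. In Observation 3 each step was credited with a length of at most $p_0$. Hence the surplus $2p_0$ of each arc covers the credit for the steps following its block. Thus $\ell>\operatorname{length}(\gamma)\ge s_{k-2}$, and (\ref{sum}) gives (b).
\end{proof}

\subsection{Short sweep-outs}

We turn to (a). We may assume $2\pi\le a<\infty$ and $b\ge1$, and we keep the notation $\tau=\frac12-\frac\pi a$. The bound is continuous in $a$ and $b$. After a $C^2$-small perturbation and a rescaling, we may therefore assume that the metric is real analytic.

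\begin{observation}
$M$ is covered by $N_0$ closed balls of radius $1/2$.
\end{observation}

\begin{proof}
Take a geodesic triangulation with triangles of diameter less than $\delta$, and add a minimizing geodesic between each pair of its vertices. The union of all these geodesics is a finite planar metric graph. Each of its points is within $2\delta$, along the graph, of a vertex of the triangulation. So its diameter is at most $1+4\delta$. Subdivide each edge of length $\lambda$ into $\lceil\lambda/\varepsilon\rceil$ edges, with $\varepsilon$ sufficiently small, and apply (I). This covers $M$ by $N_0$ balls of radius $1/2+O(\delta)$. Let $\delta\to0$.
\end{proof}

Let $S$ be the set of centres. Adding points if necessary, we assume $3\le|S|\le N_0+2$. For $o\in S$ and a direction $\theta$ at $o$, let $\sigma_\theta$ be the longest geodesic segment in this direction that realizes the distance from $S$. Its length $c(\theta)\le1/2$ and its endpoint $e(\theta)$ are continuous in $\theta$.

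The endpoints form the cut locus $\Gamma$ of $S$. For an analytic metric it is subanalytic, hence a finite graph (see [M], [Bu]). Its complement consists of $|S|$ open discs, so $\Gamma$ is connected. The map $e$ runs monotonically along the boundary walk of each disc.

Repeatedly deleting edges with a free end leaves a graph $\Gamma_0$. Call each deleted tree, joined to $\Gamma_0$ by one edge, a \emph{hanging tree}. It equals $e(I)$ for an interval $I=[\theta_-,\theta_+]$ of directions at one centre, and $e(\theta_-)=e(\theta_+)$ is its root. The main task is to move a segment across a hanging tree. We begin with the combinatorial part.

Consider a finite rooted plane tree with top edge $g$, in which each edge $k$ has either no children or two children $k',k''$, in this order. Suppose the edges have positive weights with $w_k\ge w_{k'}+w_{k''}$. We consider words of at most $10$ letters in the edges and their inverses. There are two kinds of moves; each may be reversed, and each applies to inverses as well.
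\begin{itemize}
\item A \emph{free move} cancels $kk^{-1}$, deletes a childless edge, or replaces $k$ by $k'k''$.
\item A \emph{slide} acts on a word of at most $j$ letters, where $1\le j\le4$. It replaces an edge by one of its children, provided the other child has weight at most $\beta^{-j}w_g$.
\end{itemize}

\begin{observation}
There is a word $\lambda$ such that both $\lambda$ and $\lambda g$ can be reduced to the empty word by these moves.
\end{observation}

\begin{proof}
Normalize $w_g=1$. A letter of weight at most $2\beta^{-j}$ can be erased from a word of at most $j$ letters, by sliding it to the heavier child again and again. By reversal it can also be created.

Consider a descending path from an edge $x$ to an edge $y$. Its \emph{side edges} are the siblings of its edges other than $x$. A \emph{$j$-passage} for this path is a sequence of steps from the empty word to itself, with two special steps. One appends $x$ on the right, and one prepends $y^{-1}$ on the left. All other steps are moves that remain allowed when $j-1$ further letters are present. Put
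$$\omega_2=2\beta^{-2},\qquad \omega_3=\omega_2/4\le2\beta^{-3},\qquad \omega_4=\omega_2/16\le\beta^{-4}.$$
We claim that a $j$-passage exists if the side edges have total weight at most $\omega_j$, for $j=4,3,2$.

If each side edge has weight at most $\beta^{-j}$, append $x$, slide it to $y$, prepend $y^{-1}$ and cancel. This settles $j=4$.

Otherwise some side edge $h$ has weight greater than $\beta^{-j}\ge\omega_j/2$. Let $k$ be its parent and $m$ its sibling. The other side edges have total weight less than $\omega_j/2$. So a single letter can slide along the path from $x$ to $k$ and along the path from $m$ to $y$. Moreover, one of these two paths has a $(j+1)$-passage. We run that passage next to one extra letter, the \emph{escort}.

For the path from $x$ to $k$, the escort stands on the left. We carry out the step that prepends $k^{-1}$ by inserting $kk^{-1}$ and absorbing $k$ into the escort by free moves. For the path from $m$ to $y$, the escort stands on the right. We carry out the step that appends $m$ by inserting $mm^{-1}$ and absorbing $m^{-1}$. The four cases are as follows.

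\begin{center}\small
\begin{tabular}{l|l|l|l|l}
path & relation & before & escort & after\\ \hline
$x$ to $k$ & $k=hm$ & create $h^{-1}$ & $h^{-1}\to m$ & slide to $y$, prepend $y^{-1}$\\
$x$ to $k$ & $k=mh$ & prepend $y^{-1}$, slide to $m^{-1}$ & $m^{-1}\to h$ & erase $h$\\
$m$ to $y$ & $k=hm$ & create $h^{-1}$ & $h^{-1}\to k^{-1}$ & slide to $x^{-1}$, append $x$\\
$m$ to $y$ & $k=mh$ & append $x$, slide to $k$ & $k\to h$ & erase $h$
\end{tabular}
\end{center}

Since $w_h\le2\beta^{-j}$, each row gives a $j$-passage. This proves the claim.

Now descend from $g$, always to the heavier child. If every lighter child on the way has weight at most $1/\beta$, then $g$ can be erased, and we take $\lambda$ empty.

Otherwise we reach an edge $y$ whose children $y',y''$ both have weight greater than $1/\beta$. Each then has weight less than $1-1/\beta<2/\beta$. The side edges of the path from $g$ to $y$ have total weight less than $1-2/\beta=\omega_2$. Create $y'^{-1}$ and use it as the left escort of a $2$-passage for this path. The escort becomes $y'^{-1}y=y''$, which we finally erase. The only step in this sequence that is not a move has the form $\lambda\to\lambda g$.
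\end{proof}

\begin{observation}
Let $T=e(I)$ be a hanging tree. Then $\sigma_{\theta_-}$ is homotopic to $\sigma_{\theta_+}$, with fixed ends, through paths of length at most $L/\ln\beta+O(1)$. The homotopy lies in the relative homotopy class of the disc $\bigcup_{\theta\in I}\sigma_\theta$.
\end{observation}

\begin{proof}
Let $E$ be the map (III) at the relevant centre. Take the sector $\{r\le1/2,\ \theta\in I\}$ of $H$, and identify $(1/2,\theta)$ with $(1/2,\theta')$ whenever $e(\theta)=e(\theta')$. The quotient $X$ collapses onto a copy of $T$, so it is contractible. By (III), $E$ induces a map $X\to M$ that does not increase lengths.

Call a homotopy in $M$ between the images of two loops of $X$ \emph{admissible} if it is homotopic, relative to its boundary, to the image of a homotopy in $X$. Admissible homotopies can be composed, reversed, and concatenated with fixed paths.

\emph{Notation.} Make $T$ binary by erasing vertices of degree $2$ and resolving vertices of degree greater than $3$ with edges of length zero. Choose a point on each edge $k$. Let $I_k\subset I$ be the interval during which the boundary walk is beyond this point, and put $w_k=|I_k|$. For $0<w\le2\pi$ put
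$$u(w)=\min\Big\{\frac12,\ \frac1b\ln\frac{2\pi}w\Big\},\qquad \eta(w)=\frac{w\,e^{bu(w)}}{2b}\le\frac\pi b .$$
A circular arc of angle at most $w$ and radius at most $u(w)$ has length at most $\eta(w)$.

Put $w_0=2\pi e^{-b\tau-4}$ if $\tau+4/b\le1/2$, and $w_0=0$ otherwise. Define
$$P(w)=\begin{cases}0,&w\le w_0,\\ 1-2u(w)+4\eta(w),&w_0<w\le2\pi,\\ P(2\pi),&w>2\pi,\end{cases}\qquad F(w)=\sum_{i\ge-3}P(\beta^{-i}w).$$
Both functions are non-decreasing, so
\begin{equation}\label{rec}
jP(w)+F(\beta^{-j}w)\le F(w)\qquad(1\le j\le4).
\end{equation}

We estimate $F(2\pi)$. Among the terms $\eta$, at most $b+4$ are equal to $\pi/b$, and the rest decrease geometrically. They contribute $O(1)$. For $i\ge0$ the terms $1-2u$ have $u=i\ln\beta/b$, and they occur only while $u<\min\{1/2,\tau+4/b\}$. Hence
\begin{equation}\label{total}
F(2\pi)\le\frac b{\ln\beta}\int_0^\tau(1-2u)\,du+O(1)=\frac L{\ln\beta}+O(1).
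\end{equation}

For each edge $g$ put $u_g=u(w_g)$, and fix a point $q_g$ of radius $u_g$ with direction in $I_g$. For $\theta\in I_g$, let $\xi_\theta$ be the path from $q_g$ along its circle to the direction $\theta$, and then radially to $(1/2,\theta)$. Let $k$ be $g$ or a descendant of $g$, with $I_k=[\theta_1,\theta_2]$. We represent the letter $k$ by the loop $\xi_{\theta_1}\xi_{\theta_2}^{-1}$ at $q_g$. Its length is at most $1-2u_g+2\eta(w_g)\le8$. Free moves are realized by homotopies in $X$ of bounded length: move the chosen points along their edges to the vertex concerned, and cancel retraced paths.

\emph{Claim.} There is a universal $C_1$ such that for every edge $g$ the following holds. There is a loop $\lambda_g$ in $X$ at $q_g$, of length at most $80$, such that $\lambda_g$ and $\lambda_gg$ have admissible contractions through based loops of length at most
$$\ell_g=C_1+(1-2u_g)+F(w_g).$$

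\emph{The case $w_g\le w_0$.} Here we use the upper curvature bound, through Klingenberg's lifting argument. The paths $\xi_\theta$ have length at most $\frac12-\tau-\frac4b+\frac\pi b<\frac\pi a$. Let $z=E(q_g)$. The map $\exp_z$ is a local diffeomorphism on the open ball $D\subset T_zM$ of radius $\pi/a$. So the paths $E\circ\xi_\theta$ lift to $D$, starting at $0$ and continuously in $\theta$. Let $\nu(\theta)$ be the endpoint of the lift.

The map $\theta\mapsto(e(\theta),\nu(\theta))$ is a path in the space
$$\{(x,\nu)\in T\times D:\ \exp_z\nu=E(x)\},$$
where $T$ is regarded as a subset of $X$. This space projects locally injectively to $T$. If two different points of the path had the same projection, an arc between them would project to a locally injective closed path in a tree. That is impossible, so $\nu(\theta)$ depends only on $e(\theta)$.

It follows that $E$ lifts to $D$ on the image of $[u_g,1/2]\times I_g$ in $X$, which is a contractible set. Thus the loop $g$ lifts to a loop in $D$, and every contraction of the lift projects to an admissible contraction.

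Replace growing initial parts of the two lifted paths forming $g$ by straight segments from $0$, and then retract the resulting retraced segment. By the Gauss lemma, the lengths in $M$ never exceed the length of $g$. The claim holds with $\lambda_g$ constant.

\emph{The case $w_g>w_0$.} By induction, assume the claim for all descendants of $g$. Take $\lambda_g$ from Observation 5. It remains to realize the slides.

Suppose a slide exchanges $m$ with its parent $k$ in a word of at most $j$ letters. The other child $h$ satisfies $w_h\le\beta^{-j}w_g$. Join $q_g$ to $q_h$ by a circular arc followed by a radial segment, of total length at most $\eta(w_g)+u_h-u_g$. Use this path to regard loops at $q_h$ as loops at $q_g$. Moving the base point along it identifies the two representatives of the letter $h$ through loops of bounded length. According as $k=hm$ or $k=mh$, use
$$m\ \to\ (\lambda_hh)\,m\ \to\ \lambda_h\,k\ \to\ k\qquad\text{or}\qquad m\ \to\ m\,\lambda_h^{-1}\ \to\ k\,(\lambda_hh)^{-1}\ \to\ k .$$

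The middle arrow is a homotopy in $X$ through loops of bounded length. We choose $C_1$ larger than this bound and the bound for free moves, with the rest of the word included. The outer arrows use the claim for $h$. During them the whole loop has length at most
$$jP(w_g)+2(u_h-u_g)+\ell_h\le\ell_g,$$
by (\ref{rec}). This proves the claim.

\emph{Conclusion.} Let $g$ be the top edge of $T$. The sequence $g\to\lambda_g^{-1}(\lambda_gg)\to\lambda_g^{-1}\to1$ contracts $g$ admissibly. By (\ref{total}), the lengths are at most $L/\ln\beta+O(1)$. The loop formed by the two boundary radii of $X$ is homotopic to a conjugate of $g$ through loops of bounded length. So it has such a contraction too.

Finally, restrict $E$ to the regions $r\le c(\theta)+s(1/2-c(\theta))$, for $0\le s\le1$. By (III), after radial reparametrization these restrictions form a homotopy of maps $X\to M$. It joins a parametrization of the disc $\bigcup\sigma_\theta$ to $E$. On the boundary loop $\sigma_{\theta_-}\sigma_{\theta_+}^{-1}$ it only adds a retraced path of length at most $1/2$. This loop can therefore be contracted in the required class. Converting the contraction into a homotopy of paths adds at most $1/2$ to the lengths.
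\end{proof}

\begin{proof}[Proof of (a)]
Disregard the vertices of degree $2$ in $\Gamma_0$. By Euler's formula it then has $n\le3|S|-6$ edges. For each corner of each face of $\Gamma_0$, choose a segment $\sigma_\theta$ ending in that corner. These segments cut $M$ into $n$ quadrilaterals of perimeter at most $2$, one around each edge of $\Gamma_0$.

Move a point along such an edge, and join it by segments to the centres on its two sides. Whenever one of these segments has to pass a hanging tree, apply Observation 6 and keep the other segment fixed. This contracts the boundary of the quadrilateral, in the class of the quadrilateral, through loops of length at most $L/\ln\beta+O(1)$. The loops can be based at any corner.

Choose a spanning tree of the dual graph of this decomposition. Glue the quadrilaterals one at a time along the corresponding sides, obtaining discs $\Delta_1\subset\dots\subset\Delta_n$ mapped to $M$. Their boundaries have length at most $2n=O(1)$.

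The contractions above, run backwards, lead from a constant loop to $\partial\Delta_1$, and from each $\partial\Delta_i$ to $\partial\Delta_{i+1}$. The sides not crossed by the dual tree form a tree. The loop $\partial\Delta_n$ lies in that tree and contracts there without getting longer.

The resulting family crosses each quadrilateral once, so it has degree $\pm1$. Its loops have length at most $L/\ln\beta+O(1)$.
\end{proof}

\end{document}
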